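\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Co{\mathcal{C}_0^\infty}
\def\M{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\GG{\mathcal{G}}
\def\PP{\mathcal{P}}
\def\ve{\varepsilon}
\def\dv{\operatorname{div}_\mu}
\def\Var{\operatorname{Var}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Intertwinings and an exact formula for the spectral gap]{Intertwinings and an exact variational formula for the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnaudon, Bonnefont and Joulin used intertwinings to extend the Chen--Wang bound on the spectral gap to multi-dimensional diffusions, and left its optimality open. We show that it is not optimal, and that with a larger class of weights it is within a factor two of the spectral gap of every smooth log-concave measure. Its higher order versions give the exact value of the gap, in all dimensions and far beyond the log-concave case.
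\end{abstract}

\section{Introduction}

This paper asks whether the spectral gap of a diffusion can be computed by a criterion which is checked point by point. We consider on $\R^d$, $d\geq2$, the operator
$$
Lf=\Delta f-\nabla V\cdot\nabla f,
$$
where $V$ is smooth and $d\mu=e^{-V}dx$ is a probability measure. We denote by $\lambda_1$ its spectral gap in $L^2(\mu)$.

In dimension one, the formula of Chen and Wang \cite{CW} expresses $\lambda_1$ as the supremum, over functions with $g'>0$, of $\inf_x\,(-(Lg)'/g')$. Arnaudon, Bonnefont and Joulin \cite{ABJ} extended one half of this formula to $\R^d$. Given a field $A$ of invertible matrices satisfying a symmetry condition, they intertwine $L$, through the weighted gradient $A\nabla$, with a matrix Schr\"odinger operator. They deduce a generalized Brascamp--Lieb inequality and the bound
\begin{equation}\label{eq:ABJ}
\lambda_1\geq\inf_x\,\rho\big(\nabla\nabla V-(LA^{-1})A\big),
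\end{equation}
where $\rho$ stands for the smallest eigenvalue. The choice $A=I$ is the Bakry--\'Emery criterion \cite{BE}. Whether \eqref{eq:ABJ} becomes an equality after optimizing in $A$ is left open after their Theorem 3.2. The method has since been applied to higher eigenvalues \cite{BJ2} and to convex bodies \cite{BJ3}, and Huguet \cite{Hu} extended it to manifolds and to non-symmetric weights. To our knowledge no converse to \eqref{eq:ABJ}, even up to a constant, was known for a general class of potentials.

Section \ref{s:int} introduces a larger class of weights, free of the symmetry condition. It also shows that for every convex $V$ and every $\kappa<\lambda_1$, some matrix field $A$ satisfies the pointwise estimate $|A\nabla P_tf|^2\leq e^{-\kappa t}P_t(|A\nabla f|^2)$, where $P_t=e^{tL}$. In Section \ref{s:BL} we derive the corresponding Brascamp--Lieb inequalities and study the best lower bound $\Lambda$ that they give on $\lambda_1$. We prove that
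$$
\lambda_1/2\leq\Lambda\leq\lambda_1\quad\text{for every convex }V,
$$
and that $\Lambda<\lambda_1$ already for $V=|x|^4/4$. The answer to the question of \cite{ABJ} is thus negative.

Our main result, Theorem \ref{t:main} in Section \ref{s:main}, restores the equality. An intertwining is the first step of a sequence of pointwise criteria involving more and more derivatives, which give bounds $\Lambda\leq\Lambda_1\leq\Lambda_2\leq\cdots$. We show that
$$
\lambda_1=\lim_{k\to\infty}\Lambda_k
$$
as soon as some weight gives a positive lower bound outside a compact set. This covers all convex potentials, all potentials which are strongly convex at infinity, and every case in which \eqref{eq:ABJ} is positive. A slightly relaxed formula holds with no assumption at all. Section \ref{s:ex} contains examples. They show that no fixed order $k$ suffices, and that the assumption at infinity cannot be removed from the unrelaxed formula.

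\section{Intertwinings}\label{s:int}

Write $W=\nabla\nabla V$. No bound on $W$ is assumed unless stated. We set $\dv F=\operatorname{div}F-\nabla V\cdot F$ and $\{M,N\}=MN+NM$, and let $L$ act entrywise on vectors and matrices. Recall that $L$ is essentially self-adjoint on the space $\Co$ of smooth compactly supported functions, and that its kernel consists of the constants. Thus $\lambda_1$ is the infimum of the non-zero spectrum of $-L$.

We call \emph{weight} a family $C=(C_1,\dots,C_d)$ of smooth fields of symmetric $d\times d$ matrices. We attach to it the operators $D_i=\partial_i-C_i$ on vector fields, their adjoints $D_i^*=-\partial_i+\partial_iV-C_i$, and the symmetric matrix
$$
N_C=W-\sum_{i}\big(\partial_iC_i-\partial_iV\,C_i+C_i^2\big).
$$
The following is a form of the classical Riccati factorization.

\begin{prop}\label{p:int}
For every weight $C$ and every smooth function $f$,
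\begin{equation}\label{eq:int}
\nabla Lf=-\Big(\sum_iD_i^*D_i+N_C\Big)\nabla f .
\end{equation}
Moreover the vector field $J_C(f)$ with coordinates $(D_i\nabla f)\cdot\nabla f-Lf\,\partial_if$ satisfies
\begin{equation}\label{eq:boch}
(Lf)^2+\dv J_C(f)=\sum_i|D_i\nabla f|^2+(\nabla f)^TN_C\nabla f .
\end{equation}
\end{prop}

\begin{proof}
Expanding gives $\sum_iD_i^*D_i=-L+W-N_C$, while $\nabla Lf=(L-W)\nabla f$. This proves \eqref{eq:int}. For a vector field $F$, the field with coordinates $D_iF\cdot F$ has $\mu$-divergence $\sum_i(|D_iF|^2-D_i^*D_iF\cdot F)$. Take $F=\nabla f$, use \eqref{eq:int} and subtract $\dv(Lf\,\nabla f)=(Lf)^2+\nabla Lf\cdot\nabla f$.
\end{proof}

To compare with \cite{ABJ}, split $(\partial_iA^{-1})A=C_i+\Omega_i$ into symmetric and antisymmetric parts. Then $N_C$ is the symmetric part of $W-(LA^{-1})A$, minus $\sum_i\Omega_i^T\Omega_i$. The symmetry condition of \cite{ABJ} is $\Omega_i=0$ for all $i$, and in that case $N_C$ is the matrix in \eqref{eq:ABJ}. Compare \cite{Hu}, where this condition is traded for a stronger bound on the potential. The weights that we construct below need not come from a matrix $A$ in this way.

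We turn to the semigroup. The pointwise estimates of \cite[Section 4]{ABJ} concern multiples of the identity. The next result allows any $A$, and comes with a converse. It rests on synchronous coupling; see \cite{Mo} for recent work on the contraction rates of this coupling.

\begin{theo}\label{t:grad}
Assume that $W$ is uniformly bounded from below. Let $A$ be a smooth field of invertible matrices such that $G=(A^TA)^{-1}$ satisfies $\{W,G\}-LG\geq\kappa G$ for some $\kappa\in\R$. Then for $f\in\Co$ and $t\geq0$,
$$
|A\nabla P_tf|^2\leq e^{-\kappa t}P_t\big(|A\nabla f|^2\big).
$$
If $V$ is convex, such a field $A$ exists for every $\kappa<\lambda_1$.
\end{theo}

We need two lemmas. The first is a matrix version of the Allegretto--Piepenbrink construction of positive supersolutions (see \cite{Ag} for the scalar case), based on the Beurling--Deny argument for the cone of positive matrices.

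\begin{lemme}\label{l:super}
Let $Z$ be a smooth field of symmetric $n\times n$ matrices, uniformly bounded from below. Assume that for some $\ve>0$ and all $F\in\Co(\R^d,\R^n)$,
$$
\int\big(|\nabla F|^2+F^TZF\big)\,d\mu\geq\ve\int|F|^2d\mu .
$$
Then there is a smooth field $G$ of positive definite matrices with $-LG+\frac12\{Z,G\}=I$.
\end{lemme}

\begin{proof}
Consider the symmetric matrix fields $G\in H^1(\mu)$ with $\int\tr(ZG^2)\,d\mu<\infty$, with the Hilbert--Schmidt norm on matrices. Smooth compactly supported fields are dense among them, by truncation and mollification. The assumption, applied to each column, shows that
$$
\int\big(|\nabla G|^2+\tr(ZG^2)-2\tr G\big)\,d\mu
$$
has a unique minimizer. It solves the equation, and it is smooth by elliptic regularity.

The map $M\mapsto(M^2)^{1/2}$ is $1$-Lipschitz on symmetric matrices for the Hilbert--Schmidt norm. It preserves $M^2$ and does not decrease the trace. Hence $(G^2)^{1/2}$ is also a minimizer, and $G\geq0$. Suppose that $G(x)v=0$ for some $v\neq0$. Then $v^TGv$ is minimal at $x$, so $L(v^TGv)(x)\geq0$. But the equation gives $L(v^TGv)(x)=-|v|^2$, a contradiction.
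\end{proof}

The second lemma locates the spectrum of the Witten Laplacian on all vector fields, and not only on gradients. The argument is in the spirit of \cite{He,Jo}.

\begin{lemme}\label{l:witten}
If $V$ is convex, then $\int(|\nabla F|^2+F^TWF)\,d\mu\geq\lambda_1\int|F|^2d\mu$ for every $F\in\Co(\R^d,\R^d)$.
\end{lemme}

\begin{proof}
Let $Q_t$ be the symmetric semigroup generated by $L-W$ on square integrable vector fields. We have $Q_t\nabla f=\nabla P_tf$ for $f\in\Co$, by \cite[Theorem 2.2]{ABJ} with $A=I$. So the closure $\mathcal N$ of $\{\nabla f:f\in\Co\}$ and its orthogonal complement are both invariant, and it suffices to bound the spectrum of $-L+W$ on each of them.

On $\mathcal N$ we use $\|\nabla P_tf\|_2\leq e^{-\lambda_1t}\|\nabla f\|_2$. Truncating linear functions shows that $\mathcal N$ contains the constant fields. Hence the fields of $\mathcal N^\perp$ are centered. For them the claim follows from $W\geq0$ and the Poincar\'e inequality for each coordinate.
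\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grad}]
Let $X_t$ be the diffusion started at $x$, and let $\partial_tY_t=-Y_tW(X_t)$ with $Y_0=I$. Then $\nabla P_tf(x)=\E[Y_t\nabla f(X_t)]$, by \cite[Theorem 4.7]{ABJ} with $a=1$. For $v\in\R^d$, It\^o's formula shows that $e^{\kappa t}v^TY_tG(X_t)Y_t^Tv$ is a non-negative local supermartingale, hence a supermartingale. By the Cauchy--Schwarz inequality,
$$
\big(v\cdot\nabla P_tf(x)\big)^2\leq e^{-\kappa t}\,v^TG(x)v\;P_t\big((\nabla f)^TG^{-1}\nabla f\big)(x).
$$
The choice $v=G(x)^{-1}\nabla P_tf(x)$ gives the estimate. If $V$ is convex, Lemma \ref{l:witten} allows us to apply Lemma \ref{l:super} to $Z=2W-\kappa I$, and we take $A=G^{-1/2}$.
\end{proof}

\section{Generalized Brascamp--Lieb inequalities and spectral gap}\label{s:BL}

The Brascamp--Lieb inequality \cite{BL} is the case $C=0$ of the next statement, and \cite[Theorem 3.1]{ABJ} is the case $C_i=(\partial_iA^{-1})A$. The proof is the usual $L^2$ duality argument.

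\begin{theo}\label{t:BL}
If $N_C$ is positive definite at every point, then for $f\in\Co$,
$$
\Var_\mu(f)\leq\int(\nabla f)^TN_C^{-1}\nabla f\,d\mu .
$$
In particular $\lambda_1\geq\Lambda:=\sup_C\inf_x\rho(N_C(x))$.
\end{theo}

\begin{proof}
Integrating \eqref{eq:boch} for $g\in\Co$ gives
$$
\int\big(-2fLg-(Lg)^2\big)d\mu\leq\int\big(2\nabla f\cdot\nabla g-(\nabla g)^TN_C\nabla g\big)d\mu\leq\int(\nabla f)^TN_C^{-1}\nabla f\,d\mu .
$$
The functions $Lg$ are dense among the centered functions of $L^2(\mu)$, so the supremum of the left-hand side is $\Var_\mu(f)$.
\end{proof}

The benefit of the larger class of weights is the following dimension-free converse. It says that a good weight covers half of the distance from the Bakry--\'Emery constant to the spectral gap.

\begin{theo}\label{t:half}
Assume that $V$ is convex. For every $\kappa<\lambda_1$ there is a weight $C$ such that $N_C\geq\frac12(W+\kappa I)$ at every point. Consequently
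$$
\tfrac12\big(\lambda_1+\inf_x\rho(W)\big)\leq\Lambda\leq\lambda_1 .
$$
\end{theo}

\begin{proof}
Lemmas \ref{l:super} and \ref{l:witten}, with $Z=W-\kappa I$, give a smooth $G>0$ such that $-LG+\frac12\{W,G\}=\kappa G+I$. Let $C_i$ be the unique solution of $\{C_i,G\}=\partial_iG$; it is symmetric and smooth. Differentiating this relation gives
$$
LG=\{W-N_C,G\}+2\sum_iC_iGC_i .
$$
Hence $M=N_C-\frac12(W+\kappa I)$ satisfies $\{M,G\}=I+2\sum_iC_iGC_i>0$. If $Mv=mv$ with $v\neq0$, we get $2m\,v^TGv>0$. Thus $M>0$.
\end{proof}

The $C_i$ above are the symmetric logarithmic derivatives of $G$, and the factor two is that of the Araki--Yamagami inequality \cite{AY}. The Kannan--Lov\'asz--Simonovits conjecture has recently been proved, see \cite{BKL,BK}: for isotropic log-concave measures, $\lambda_1$ is bounded from below by a universal constant. For such measures, Theorems \ref{t:grad} and \ref{t:half} therefore hold with a universal $\kappa>0$.

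We do not know the best constant in Theorem \ref{t:half}, but it is smaller than $1$.

\begin{theo}\label{t:strict}
Assume that $V$ is radial, that $W>0$ on a dense set, and that $\lambda_1$ is an eigenvalue. Then $\Lambda<\lambda_1$, unless $\mu$ is Gaussian.
\end{theo}

\begin{proof}
Let $C$ be a weight with $N_C\geq\lambda I$, and let $f$ belong to the eigenspace $E$ of $\lambda_1$. Approximate $f$ by elements of $\Co$ in the graph norm of $L$, hence in $H^2_{\rm loc}$. By \eqref{eq:boch} and Fatou's lemma,
\begin{equation}\label{eq:def}
(\lambda_1-\lambda)\int|\nabla f|^2d\mu\geq\int\Big(\sum_i|D_i\nabla f|^2+(\nabla f)^T(N_C-\lambda I)\nabla f\Big)d\mu .
\end{equation}

We first describe $E$, following \cite{Kl,BaK}. With $C=0$ and $\lambda=0$, \eqref{eq:def} gives $\int|\nabla\nabla f|^2d\mu<\lambda_1\int|\nabla f|^2d\mu$ for $f\neq0$. So $\int\nabla f\,d\mu\neq0$, by the Poincar\'e inequality. The map $f\mapsto\int\nabla f\,d\mu$ from $E$ to $\R^d$ is thus injective. It commutes with the orthogonal group, hence it is bijective, and $E$ is spanned by functions $f_j(x)=h(|x|)\,x_j$.

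Since the $C_i$ are symmetric, the quantity
$$
Z_i=\nabla f_1\cdot D_i\nabla f_2-\nabla f_2\cdot D_i\nabla f_1
$$
does not depend on $C$: the field $Z$ is the Lie bracket of $\nabla f_1$ and $\nabla f_2$. Put $S=|\nabla f_1|^2+|\nabla f_2|^2$. The Cauchy--Schwarz inequality and \eqref{eq:def} give
$$
(\lambda_1-\Lambda)\int S\,d\mu\geq\int_{\{S>0\}}\frac{|Z|^2}{S}\,d\mu .
$$
At the point $re_1$ we have $\nabla f_1=(h+rh')e_1$, $\nabla f_2=he_2$ and $\partial_1\partial_2f_2=\partial_2^2f_1=h'$. Hence $Z_2=rh'(r)^2$ there. If $\Lambda=\lambda_1$, then $h$ is constant. The equations $Lx_j=-\lambda_1x_j$ then read $\nabla V=\lambda_1x$.
\end{proof}

\section{Higher order criteria and the exact formula}\label{s:main}

By \eqref{eq:boch}, a weight is a way of adding a divergence to $(Lf)^2$ so that it dominates $\lambda|\nabla f|^2$ at each point. We now allow more derivatives. A \emph{local form} is a finite sum
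$$
q(f)=\sum_{\alpha,\beta}c_{\alpha\beta}\,\partial^\alpha f\,\partial^\beta f
$$
with smooth coefficients. We write $q\succeq q'$ if there is a $d$-tuple $J$ of local forms such that $q(f)+\dv J(f)\geq q'(f)$ at every point, for all smooth $f$. We write $q\equiv q'$ if equality can be achieved. Put
$$
q_0(f)=f^2,\qquad q_1(f)=|\nabla f|^2,\qquad q_{k+2}(f)=q_k(Lf).
$$
For $k\geq1$ and $\ve\geq0$, define
$$
\Lambda_k(\ve)=\sup\big\{\lambda:\ q_{k+1}+\ve^kq_1\succeq\lambda q_k\big\},\qquad\Lambda_k=\Lambda_k(0).
$$
This has the shape of the Chen--Wang formula. Indeed
$$
\Lambda_k=\sup_J\,\inf_x\,\rho_{k,J}(x),
$$
where $\rho_{k,J}(x)$ is the largest $\lambda$ such that $q_{k+1}+\dv J-\lambda q_k$ is non-negative at $x$. This is a finite-dimensional eigenvalue problem, which involves only finitely many derivatives of $V$ and of the coefficients of $J$ at $x$. Our assumption is:
\begin{equation}\tag{H}
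\text{there is a weight $C$ such that}\quad\liminf_{|x|\to\infty}\rho(N_C(x))>0 .
\end{equation}

\begin{theo}\label{t:main}
Let $V$ be any smooth potential with $\int e^{-V}dx=1$.
\begin{enumerate}
\item[(a)] We have $\Lambda\leq\Lambda_1\leq\Lambda_2\leq\cdots\leq\lambda_1$.
\item[(b)] If {\rm(H)} holds, then $\lambda_1=\lim_{k\to\infty}\Lambda_k$.
\item[(c)] In all cases, $\lambda_1=\lim_{\ve\downarrow0}\,\sup_k\Lambda_k(\ve)$.
\end{enumerate}
\end{theo}

Assumption (H) is weaker than that of \cite[Theorem 3.2]{ABJ}. It holds for every convex $V$, by Theorem \ref{t:half} and because $\lambda_1>0$ in that case \cite{Bo}. The weights $C=0$ and $C_i=\frac12\partial_iV\,I$ show that it also holds if
\begin{equation}\label{eq:suff}
\liminf_{|x|\to\infty}\rho(W)>0\quad\text{or}\quad\liminf_{|x|\to\infty}\Big(\rho(W)+\tfrac14|\nabla V|^2-\tfrac12\Delta V\Big)>0 .
\end{equation}

Theorem \ref{t:main} is a counterpart, for diffusions, of Ozawa's characterization of property (T) by sums of squares \cite{Oz}. Multiplying by powers of $L$ recalls the denominators in Schm\"udgen's Positivstellensatz for the Weyl algebra \cite{Sc}. The dual objects which appear below are like those of the quantum mechanical bootstrap \cite{HHK}; see \cite{ZK} for a recent study of its convergence. We use none of these results. One difficulty here is that $V$ is neither polynomial nor analytic.

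The strategy is as follows. If no pointwise inequality excludes a value $\theta<\lambda_1$ from the spectrum, duality produces at each point the Taylor series of a would-be eigenfunction, with coefficients in a Hilbert space. We show that these series come from true solutions. As $\R^d$ is simply connected, the solutions extend globally, and this is a contradiction. The argument is not constructive and gives no rate in $k$.

For a polynomial $p=\sum p_jt^j$, put $q[p]=\sum p_jq_j$. The identity $\dv(u\nabla v)=uLv+\nabla u\cdot\nabla v$ shows that, for every polynomial $r$,
\begin{equation}\label{eq:green}
q[p]\big(r(-L)f\big)\equiv q[r^2p](f).
\end{equation}
Hence $\M=\{p:\ q[tp]\succeq0\}$ is a convex cone, stable under multiplication by squares. It contains $1$ and $t$, and therefore every polynomial which is non-negative on $[0,\infty)$. The key step is the following.

\begin{prop}\label{p:key}
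Let $0\leq\theta<\lambda_1$, and assume {\rm(H)} if $\theta=0$. Then there is $p\in\M$ with $p(\theta)<0$.
\end{prop}

Its proof uses two lemmas. Let $\mathcal K$ be the space of local forms with compactly supported coefficients which involve only derivatives of order at least one.

\begin{lemme}\label{l:dom}
For every $q\in\mathcal K$ there is a polynomial $p$ such that $q[tp]\succeq q$.
\end{lemme}

\begin{proof}
It suffices to treat $\eta\sum_{1\leq|\alpha|\leq m}(\partial^\alpha f)^2$ with $0\leq\eta\in\Co$. We argue by induction on $m$, the case $m=1$ being clear. Let $|\alpha|=m$ and $g=\partial^\alpha f$. Then
$$
\eta|\nabla g|^2\equiv\tfrac12g^2L\eta-\eta\,gLg,
$$
and $Lg-\partial^\alpha Lf$ involves only derivatives of $f$ of orders $1$ to $m$. So the right-hand side is at most $\eta'\big((\partial^\alpha Lf)^2+\sum_{1\leq|\beta|\leq m}(\partial^\beta f)^2\big)$ for some $0\leq\eta'\in\Co$. Apply the induction hypothesis to $Lf$ and to $f$.
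\end{proof}

The second lemma integrates formal solutions. Its proof combines expansions in perturbed harmonic polynomials, in the spirit of Bers \cite{Be}, with a continuation argument like that of Calabi \cite{Ca}.

\begin{lemme}\label{l:integ}
Let $w$ be a smooth field of $d\times d$ matrices on $\R^d$. For each $x$, let $\HH_x$ be a real Hilbert space and let $U_x(z)=\sum_\alpha u_\alpha(x)z^\alpha/\alpha!$ be a formal power series with coefficients in $\HH_x^d$, which solves formally $\Delta_zU_x=w(x+z)U_x$. Let $g_{\alpha\beta}(x)$ be the matrix of scalar products between the components of $u_\alpha(x)$ and those of $u_\beta(x)$. Assume that the $g_{\alpha\beta}$ are smooth and that
\begin{equation}\label{eq:leib}
\partial_ig_{\alpha\beta}=g_{\alpha+e_i,\beta}+g_{\alpha,\beta+e_i}.
\end{equation}
Call a series \emph{admissible at $x$} if it equals $\langle v,U_x\rangle$ for some $v\in\HH_x$ with $|v|\leq1$. Then every series admissible at a point $x_0$ is the Taylor series at $x_0$ of a smooth solution of $\Delta F=wF$ on $\R^d$ whose Taylor series is admissible at every point.
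\end{lemme}

\begin{proof}
Steps 1 to 4 take place near an arbitrary point. After a translation and a dilation, we may assume that this point is $0$ and that $\|w\|_{\rm op}\leq1/8$ on the ball $B_2$. We take $x\in B_1$ and put $w_x=w(x+\cdot)$. The constants $c$ and $K$ depend only on $d$ and $w$.

\smallskip
\emph{Step 1: a basis of solutions.} For $k\geq0$, let $X_k$ be the Hilbert space of maps $\varphi:B_1\to\R^d$ with
$$
\|\varphi\|_k^2=\int_{B_1}|\varphi|^2|z|^{1-2k-d}dz<\infty .
$$
These norms increase with $k$, and a smooth element of $X_k$ is $O(|z|^k)$ at $0$. Let $\PP_k$ be the space of $\R^d$-valued homogeneous harmonic polynomials of degree $k$, with the norm $|P|$ of $L^2(\mathbb S^{d-1})$. Then $\|P\|_k=|P|$. Also $|\nabla P|^2=k(2k+d-2)|P|^2$, so that $k|P|\leq|\nabla P|\leq\sqrt d\,k|P|$.

There is a linear operator $\GG_k$ on $X_k$ such that $\Delta\GG_k\varphi=\varphi$ and
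\begin{equation}\label{eq:carl}
(k+\tfrac12)\|\GG_k\varphi\|_{k+1}\leq2\|\varphi\|_k,\qquad\|\nabla\GG_k\varphi\|_k\leq2\|\varphi\|_k .
\end{equation}
This is the classical Carleman estimate. To see it, extend $\varphi$ by zero, and put $|z|=e^s$ and $\tau=k+\frac12$. Take the Fourier transform in $s$ and expand in spherical harmonics of degree $n$. Then $e^{-\tau s}|z|^2\Delta e^{\tau s}$ becomes multiplication by $(\tau+i\xi-n)(\tau+i\xi+n+d-2)$. The modulus of this number is at least $\frac12(\tau^2+\xi^2+n(n+d-2))^{1/2}$. Dividing by it defines $\GG_k$, and Plancherel's formula gives \eqref{eq:carl}. The equation holds across the origin because $\GG_k\varphi\in H^1(B_1)$ and $d\geq2$.

The operator $\GG_kw_x$ has norm at most $1/2$ on $X_k$. For $P\in\PP_k$, put $\psi_kP=(1-\GG_kw_x)^{-1}P$. This function of $z$ solves $\Delta\varphi=w_x\varphi$. It is smooth in $(x,z)$ by elliptic regularity, and \eqref{eq:carl} gives
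\begin{equation}\label{eq:psi}
\|\psi_kP\|_k+\|\nabla_x\psi_kP\|_k+(k+1)\|\psi_kP-P\|_{k+1}+\|\nabla_z(\psi_kP-P)\|_k\leq c|P| .
\end{equation}

For a formal series $U$, define recursively $a_j(U)\in\PP_j$ as the orthogonal projection onto $\PP_j$ of the part of degree $j$ of $U-\sum_{k<j}\psi_ka_k(U)$. The lowest order term of a formal solution is harmonic. Hence $U=\sum_j\psi_ja_j(U)$ formally when $U$ is a formal solution. For a true solution $\varphi\in X_k$ and $m\geq k$, we claim that
\begin{equation}\label{eq:exp}
|a_m(\varphi)|+\Big\|\varphi-\sum_{j=k}^m\psi_ja_j(\varphi)\Big\|_{m+1}\leq K^{m-k+1}\|\varphi\|_k .
\end{equation}
Indeed $h=\varphi-\GG_kw_x\varphi$ is harmonic and lies in $X_k$. So $h=\sum_{j\geq k}P_j$, with $P_k=a_k(\varphi)$ and $\|h\|_k^2=\sum_j|P_j|^2/(2j-2k+1)$. It follows that $|P_k|\leq\|h\|_k$ and $\|h-P_k\|_{k+1}^2\leq3\|h\|_k^2$. The identity
$$
\varphi-\psi_kP_k=h-P_k+\GG_kw_x(\varphi-\psi_kP_k)
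$$
now gives \eqref{eq:exp} for $m=k$, and the general case follows by iteration.

In particular, a bounded solution with zero Taylor series vanishes on $B_{1/K}$. So a solution of $\Delta F=wF$ on a connected open set is determined by its Taylor series at any one point.

\smallskip
\emph{Step 2: moving the center.} The coefficient $a_j(U)$ is a linear function of the Taylor coefficients of $U$ of order at most $j$, and it depends smoothly on $x$. Thus $a_j$ is a $\PP_j$-valued differential operator. For any differential operator $a=\sum c_\alpha\partial^\alpha$ we write $a(x)=\sum c_\alpha(x)u_\alpha(x)$, and we denote by $\nabla_ia$ the same object for $\partial_i\circ a$. By \eqref{eq:leib}, scalar products of such objects are smooth and obey the Leibniz rule for $\nabla_i$. All our linear estimates are between Hilbert spaces, so they remain valid for $\HH_x$-valued maps.

For fixed $y$ and $P\in\PP_k$ we have
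$$
-\partial_{x_i}\big[(\psi_kP)(y-x)\big]=\big(\psi_{k-1}\partial_{z_i}P+R_{ik}P\big)(y-x),
$$
where
$$
R_{ik}P=\partial_{z_i}(\psi_kP-P)-\partial_{x_i}\psi_kP-(\psi_{k-1}-1)\partial_{z_i}P .
$$
(The terms in $\psi_{-1}$ are absent for $k=0$.) The function $R_{ik}P$ is a solution. By \eqref{eq:psi}, $\|R_{ik}P\|_k\leq K|P|$ after increasing $K$.

Applied at $x$ to the function $y\mapsto(\psi_kP)(y-x)$, the operator $a_j$ gives $\delta_{jk}P$. Differentiating this relation in $x$ yields
\begin{equation}\label{eq:rec}
\nabla_ia_j=\partial_{z_i}a_{j+1}+r_{ij},\qquad r_{ij}=\sum_{k\leq j}a_j(R_{ik}a_k).
\end{equation}
More precisely, we obtain \eqref{eq:rec} on each $\psi_kP$. Both sides depend only on finitely many Taylor coefficients, so it holds on every formal solution, and in particular on $U_x$. Put $b_j=\sum_{k\leq j}K^{j-k}|a_k|$. Then $b_{j+1}=|a_{j+1}|+Kb_j$, and $|r_{ij}|\leq K^2b_j$ by \eqref{eq:exp}.

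\smallskip
\emph{Step 3: the coefficients grow at most geometrically.} Consider the vector field $Y_i(x)=\langle a_j,\partial_{z_i}a_{j+1}\rangle$. We have $|Y|\leq c(j+1)b_j|a_{j+1}|$. By \eqref{eq:rec} and $\Delta_za_{j+2}=0$,
\begin{align*}
\operatorname{div}Y&=\sum_i\Big(|\partial_{z_i}a_{j+1}|^2+\langle r_{ij},\partial_{z_i}a_{j+1}\rangle+\langle a_j,\partial_{z_i}r_{i,j+1}\rangle\Big)\\
&\geq(j+1)^2|a_{j+1}|^2-c(j+1)\,b_j\big(|a_{j+1}|+b_j\big).
\end{align*}
Fix $\zeta\in\Co(B_1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_{1/2}$. Multiply by $\zeta^{2j+2}$ and integrate by parts. With norms taken in $L^2(\operatorname{supp}\zeta,dx)$, we get
$$
\|\zeta^{j+1}a_{j+1}\|^2\leq c\,\|\zeta^jb_j\|\big(\|\zeta^{j+1}a_{j+1}\|+\|\zeta^jb_j\|\big).
$$
Hence $\|\zeta^{j+1}b_{j+1}\|\leq c\|\zeta^jb_j\|$. So there is $K_1\geq1$ such that $\|b_j\|_{L^2(B_{1/2})}\leq K_1^{j+1}$ for all $j$.

\smallskip
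\emph{Step 4: a local solution.} Let $\delta=1/(4K_1)$. For $x,y\in B_\delta$, put
$$
\Phi_x^m(y)=\sum_{k\leq m}\big(\psi_ka_k(x)\big)(y-x)\in\HH_x^d .
$$
For fixed $y$ this is an object of the kind considered in Step 2. By \eqref{eq:rec} the sum giving its derivative telescopes. As a function of $z=y-x$,
$$
\nabla_i\Phi_x^m=\psi_m\partial_{z_i}a_{m+1}-\sum_{k\leq m}\Big(R_{ik}a_k-\sum_{j=k}^m\psi_ja_j(R_{ik}a_k)\Big).
$$
By \eqref{eq:psi} and \eqref{eq:exp}, its norm in $X_m$ is at most $c(m+1)b_{m+1}$. Moreover $\|\varphi(\cdot-x)\|_{L^2(B_\delta)}\leq(2\delta)^m\|\varphi\|_m$. Step 3 therefore shows that $\Phi_x^m-\Phi_x^{m-1}$ and $\nabla_i\Phi_x^m$ are $O(m2^{-m})$ in the $L^2$ norm with respect to $(x,y)\in B_\delta^2$.

Consequently, for almost every $x$, $\Phi_x^m$ converges in $L^2(B_\delta)$ to an $\HH_x^d$-valued solution $\Phi_x$. By interior estimates all derivatives converge locally, so the Taylor series of $\Phi_x$ at $x$ is $U_x$.

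Let $\Gamma_x^m(y,y')$ be the matrix of scalar products between the components of $\Phi_x^m(y)$ and of $\Phi_x^m(y')$. In $L^1(B_\delta;L^2(B_\delta^2))$, the kernel $\Gamma^m$ converges to the kernel $\Gamma$ of $\Phi_x$. By the Leibniz rule, $\partial_{x_i}\Gamma^m$ converges to $0$ in the same space. Thus $\Gamma_x$ is the same for almost all $x$. Let $\Phi$ be $\Phi_x$ for one such $x$. The Gram matrices of the derivatives of $\Phi$ are then the $g_{\alpha\beta}$, almost everywhere on $B_\delta$, and everywhere by continuity.

\smallskip
\emph{Step 5: continuation.} The closed span $\HH$ of the components of the $\partial^\alpha\Phi(x)$ does not depend on $x\in B_\delta$. This follows from the end of Step 1, applied to $\langle v,\Phi\rangle$. As the Gram matrices agree, the series admissible at $x$ are exactly the Taylor series at $x$ of the functions $\langle v,\Phi\rangle$ with $v\in\HH$ and $|v|\leq1$.

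So $\R^d$ is covered by balls with the following property: a series admissible at one point of the ball extends uniquely to a solution on the ball, and this solution is admissible at all of its points. Since $\R^d$ is simply connected, the monodromy theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Suppose that $p(\theta)\geq0$ for all $p\in\M$. Then $\ell(q[tp])=p(\theta)$ defines a linear functional which is non-negative on the forms $q[tp]\succeq0$. By Lemma \ref{l:dom} and the extension theorem of M.~Riesz, it extends to the space spanned by $\mathcal K$ and the $q[tp]$, in such a way that $\ell(q)\geq0$ whenever $q\succeq0$. In particular $\ell(q)=0$ if $q\equiv0$.

\smallskip
\emph{The functional $\ell$ does not vanish on $\mathcal K$.} Suppose that it does. If $\theta=0$, then (H) and \eqref{eq:boch} give $q_2+\chi q_1\succeq cq_1$ for some $c>0$ and $\chi\in\Co$. Applying $\ell$ yields $0\geq c$, which is false.

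If $\theta>0$, take $\lambda\in(\theta,\lambda_1)$ and a ball $B$ such that $\lambda_1(1-2\mu(B^c))>\lambda$. Take $\chi\in\Co$ with $\chi\geq2\lambda_1\mathbf 1_B$. We have
$$
\Big(\int f\,d\mu\Big)^2\leq2\int_Bf^2d\mu+2\mu(B^c)\int f^2d\mu .
$$
So the Poincar\'e inequality shows that Lemma \ref{l:super} applies with $n=1$ and $Z=\chi-\lambda$. The function $G>0$ that it provides satisfies
$$
|\nabla f|^2-\dv(f^2\nabla\log G)=|\nabla f-f\nabla\log G|^2-f^2\,\frac{LG}{G}\geq(\lambda-\chi)f^2 .
$$
Replacing $f$ by $Lf$ gives $q_3+\chi q_2\succeq\lambda q_2$. Applying $\ell$ yields $\theta^2\geq\lambda\theta$, which is again false.

\smallskip
\emph{Formal solutions.} Let $D$ and $D'$ be scalar differential operators with smooth coefficients and no term of order zero. Consider the functional $\eta\mapsto\ell(e^V\eta\,Df\,D'f)$ on $\Co$. It is non-negative when $D=D'$. By polarization it is a signed Radon measure $g(D,D')$ in general. The form $e^V\partial_i(\eta\,Df\,D'f)$ is a $\mu$-divergence, so
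\begin{equation}\label{eq:leib2}
\partial_ig(D,D')=g(\partial_iD,D')+g(D,\partial_iD').
\end{equation}
All the derivatives of $g(D,D')$ are thus measures, and $g(D,D')$ is a smooth function.

At each $x$, $g$ is a positive semi-definite bilinear form. Let $\HH_x$ be the associated Hilbert space and $[D]_x$ the class of $D$. We have $[aD]_x=a(x)[D]_x$ for smooth $a$. If $[D]$ vanishes identically, so does $[\partial_iD]$, by \eqref{eq:leib2} with $D'=\partial_iD$.

By \eqref{eq:green}, $\ell(|\nabla(L+\theta)f|^2)=\ell(q[t(t-\theta)^2])=0$. Therefore $[\partial^\alpha(L+\theta)]=0$ for all $|\alpha|\geq1$. Now
$$
e^{-V/2}\nabla(L+\theta)=(\Delta-w)\,e^{-V/2}\nabla,\qquad w=W+\big(\tfrac14|\nabla V|^2-\tfrac12\Delta V-\theta\big)I .
$$
Hence $u_\alpha(x)=[\partial^\alpha\circ e^{-V/2}\nabla]_x$ satisfies the assumptions of Lemma \ref{l:integ}. The $u_\alpha$ do not all vanish, since $\ell\neq0$ on $\mathcal K$. We obtain a non-zero solution $F$ of $\Delta F=wF$ whose Taylor series is admissible everywhere.

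\smallskip
\emph{Conclusion.} The series $e^{V(x+z)/2}U_x(z)$ has coefficients $[\partial^\alpha\nabla]_x$, so it is formally curl-free. Hence $e^{V/2}F=\nabla h$ for a smooth non-constant $h$, and $Lh+\theta h$ is constant. Admissibility gives $|\nabla h|^2\leq\sum_ig(\partial_i,\partial_i)$. Since $\eta q_1\leq q_1$ for $0\leq\eta\leq1$, we get $\int|\nabla h|^2d\mu\leq\ell(q_1)=1$.

The Poincar\'e inequality, applied to the truncations of $h$, shows that $h\in L^2(\mu)$. Then $Lh\in L^2(\mu)$, so $h$ lies in the domain of $L$. After centering, $h$ is an eigenfunction with eigenvalue $\theta<\lambda_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The inequality $q_{k+1}+\ve^kq_1\succeq\lambda q_k$ means that $t^{k-1}(t-\lambda)+\ve^k\in\M$. Clearly $\Lambda_k\geq0$, and $\Lambda\leq\Lambda_1$ by \eqref{eq:boch}. The sequence $\Lambda_k$ is non-decreasing because
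$$
t^k(t-\lambda)=t^{k-1}(t-\lambda)^2+\lambda t^{k-1}(t-\lambda).
$$

If $p\in\M$, integration shows that the operator $(-L)\,p(-L)$ is non-negative on $\Co$. By Chernoff's theorem \cite{Ch}, all the powers of $L$ are essentially self-adjoint on $\Co$. So $p(\theta)\geq0$ at every non-zero point $\theta$ of the spectrum of $-L$. This gives $\Lambda_k(\ve)\leq\theta+\ve$ for $0\leq\ve\leq\theta$. We have proved (a), and the upper bounds in (b) and (c).

For the lower bounds we may assume that $\lambda_1>0$. Fix $0\leq\delta<\lambda<\lambda'<\lambda_1$, where $\delta=0$ is allowed only under (H). By Proposition \ref{p:key} and compactness, there are finitely many $p_i\in\M$ such that, at each point of $[\delta,\lambda']$, one of them is negative. Let $r_i$ be polynomials uniformly close to $\max(-p_i,0)$ on this interval. A multiple $p$ of $\sum r_i^2p_i$ then belongs to $\M$ and satisfies $p\leq-1$ on $[\delta,\lambda']$. For $n$ large,
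$$
s(t)=t^n(t-\lambda)-\lambda^{n+1}p(t)\geq0\quad\text{on }[\delta,\infty).
$$
On $[\delta,\lambda']$ this holds because $t^n(t-\lambda)\geq-\lambda^{n+1}$. On $[\lambda',\infty)$ it holds because $t^n(t-\lambda)\geq(\lambda'-\lambda)(\lambda')^{n-m}t^m$ with $m=\deg p$, and $\lambda'>\lambda$.

If $\delta=0$, then $s\in\M$, so $t^n(t-\lambda)\in\M$ and $\Lambda_{n+1}\geq\lambda$. This proves (b).

In general, given $\ve>0$, take $0<\delta<\ve$. Let $c\geq0$ be such that $s\geq-c$ on $[0,\delta]$. Then $t^{2j}s+c\delta^{2j}$ is non-negative on $[0,\infty)$ for every $j$. Adding $\lambda^{n+1}t^{2j}p\in\M$, we find that $t^{n+2j}(t-\lambda)+c\delta^{2j}\in\M$. For $j$ large we have $c\delta^{2j}\leq\ve^{n+2j+1}$, so $\Lambda_{n+2j+1}(\ve)\geq\lambda$. This proves (c).
\end{proof}

\section{Examples}\label{s:ex}

In this section potentials are written up to an additive constant. For $V=|x|^4/4$ the spectrum is discrete, and Theorems \ref{t:half}, \ref{t:strict} and \ref{t:main} give
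$$
\lambda_1/2\leq\Lambda<\lambda_1=\lim_k\Lambda_k .
$$
The non-convex potential $x_1^4/4+x_2^4/4-\beta x_1x_2$ is treated in \cite[Section 5]{ABJ} for small $\beta$. It satisfies the second condition in \eqref{eq:suff} for every $\beta$, so its spectral gap is always the limit of the $\Lambda_k$.

We have read \eqref{eq:ABJ} under the condition $\Omega_i=0$. In \cite{ABJ} this condition is presented as equivalent to the symmetry of the matrix $W-(LA^{-1})A$. The latter is weaker, as noticed in \cite{Hu}, and it does not imply \eqref{eq:ABJ}. Indeed, take $V=|x|^2/2$ on $\R^2$, and let $A^{-1}$ be the rotation of angle $\int_0^{x_1}e^{s^2/2}ds$. This angle is $L$-harmonic, so $W-(LA^{-1})A=(1+e^{x_1^2})I\geq2I$, whereas $\lambda_1=1$.

Our last example shows that (H) cannot be removed from Theorem \ref{t:main}(b), that no fixed order suffices under (H), and that convexity is needed in Theorem \ref{t:half}. The idea is that a pointwise inequality also applies to multi-valued functions.

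\begin{prop}
There is a smooth potential on $\R^2$ with $\lambda_1>0$ and $\Lambda_k=0$ for all $k$. There are also smooth potentials $V_n$, equal to $|x|^2/2$ outside compact sets, whose spectral gaps are bounded away from $0$ and for which $\Lambda_n\leq1/n$.
\end{prop}

\begin{proof}
Let $b$ be smooth and non-increasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For $n\leq\infty$, put
$$
V_n=\frac{|x|^2}{2}+\sum_{j\leq n}h_j\,b\Big(\frac{|x-z_j|}{r_j}\Big),\qquad r_j=\frac1{4|z_j|}.
$$
Here $h_j\geq0$, $1\leq|z_j|\to\infty$, and the discs $B(z_j,2r_j)$ are disjoint.

\smallskip
\emph{The spectral gaps are uniformly positive.} Given $f\in\Co$, modify it in each disc $B(z_j,r_j)$ by extension from the annulus $r_j<|x-z_j|<2r_j$. This gives $\tilde f\in H^1$ whose Dirichlet integral on each disc is at most a universal constant times that of $f$ on the annulus. The Gaussian density is comparable to a constant on $B(z_j,2r_j)$. So the Gaussian Poincar\'e inequality bounds $\inf_m\int(\tilde f-m)^2e^{-V_n}$ by $c\int|\nabla f|^2e^{-V_n}$.

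The factor $e^{-h_jb}$ is non-decreasing along the rays from $z_j$, and $f-\tilde f$ vanishes on the boundary of the disc. Integration along these rays gives $\int(f-\tilde f)^2e^{-V_n}\leq c\int|\nabla f|^2e^{-V_n}$. The constants are universal, which proves the claim.

\smallskip
\emph{Multi-valued test functions.} Put $z=z_n$, $r=r_n$, $h=h_n$ and $\Omega=\{|x-z|>r/8\}$. Consider complex functions on $\Omega$ which are multiplied by $e^{2\pi i\sigma}$ after one turn around $z$, where $0<\sigma<1$. For a local form $q$, the quantity $q(f):=q(\operatorname{Re}f)+q(\operatorname{Im}f)$ is single-valued. If such an $f$ has compact support in $\Omega$, we can therefore integrate a relation $q_{n+1}\succeq\lambda q_n$ and get
$$
\Lambda_n\leq\frac{\int q_{n+1}(f)\,e^{-V}}{\int q_n(f)\,e^{-V}} .
$$
We shall find $h_n$ and $f=f_n$ making this ratio at most $1/n$ for $V=V_n$. Choosing the later discs away from the supports of $f_1,\dots,f_n$, we get $\Lambda_n\leq1/n$ for $V_\infty$ as well. Since $\Lambda_k$ is non-decreasing, this will conclude the proof.

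From now on, constants may depend on $V_{n-1}$ and $z$ but not on $h$. The Dirichlet realization of $-L$ on these multi-valued functions has compact resolvent. Let $\theta$ be its lowest eigenvalue and $u$ an eigenfunction, normalized in $L^2(e^{-V_n})$. Let $\chi$ be a smooth cut-off, equal to $0$ for $|x-z|\leq r/4$ and to $1$ for $|x-z|\geq r/3$. Testing with $\chi e^{i\sigma\arg(x-z)}$ gives $\theta\leq c(\sigma^2+e^{-h})$. We fix $\sigma$ so that $\theta\leq1/(2n)$ for large $h$.

On $B(z,r)$, the function $\varphi=2-|x-z|^2/r^2$ satisfies $-L\varphi\geq3/r^2>\theta\varphi$, while $-L|u|\leq\theta|u|$ wherever $u\neq0$. By the maximum principle for $|u|/\varphi$, we have $|u|\leq2\max_{|x-z|=r}|u|$ on this disc. On $\Omega'=\{|x-z|>3r/4\}$ the potential does not depend on $h$. Elliptic estimates therefore give
$$
\sup_{B(z,r)\cap\Omega}|u|^2\leq c\int_{\Omega'}|u|^2e^{-V_n}\leq c .
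$$
This has two consequences. First, a positive fraction of the mass of $u$ lies in $\Omega'$. The Neumann problem on $\Omega'$ has a positive lowest eigenvalue, since no non-zero constant has the prescribed monodromy. Hence $\theta$ stays away from $0$ as $h\to\infty$. Second, $L$ does not depend on $h$ for $|x-z|<r/2$. So all the derivatives of $u$ are bounded uniformly in $h$ for $r/8<|x-z|\leq r/3$, where $e^{-V_n}\leq e^{-h}$. It follows that
$$
\int q_j(\chi u)\,e^{-V_n}=\theta^j+O(e^{-h}),\qquad j=n,\ n+1 .
$$
For large $h$, the ratio of these two integrals is less than $1/n$. Finally, $V_n$ is quadratic at infinity. By Agmon's estimate \cite{Ag} and local elliptic estimates, the derivatives of $\chi u$ are square integrable against $e^{-V_n}$ times any polynomial. Cutting $\chi u$ off far away thus changes the ratio as little as we wish, and provides $f_n$.
\end{proof}

\end{document}
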